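\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\allowdisplaybreaks

\title[Diagonal elements beyond the left half-plane]{Diagonal elements of nonnegative matrices with spectra beyond the left half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ellard and \v{S}migoc determined the possible diagonal elements of a nonnegative matrix whose eigenvalues, other than the Perron eigenvalue, have nonpositive real parts. We solve the same problem for a larger class of spectra, in which any number of eigenvalues may have positive real part. Each eigenvalue may lie either in a half-plane reaching at least halfway from the second smallest to the third smallest diagonal element, or in a sector with vertex at the corresponding diagonal element. The answer consists of the two known conditions and one cubic inequality, and the sum of a companion matrix and a diagonal matrix still gives a realisation. As a consequence, we solve the Nonnegative Inverse Eigenvalue Problem in a half-plane larger than that of Laffey and \v{S}migoc.
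\end{abstract}

\maketitle

\section{Introduction}

A list $\sigma:=(\lambda_1,\lambda_2,\ldots,\lambda_n)$ of complex numbers is called \emph{realisable} when some entrywise nonnegative $n\times n$ matrix has $\sigma$ as its spectrum. The \emph{Nonnegative Inverse Eigenvalue Problem} (NIEP) asks for a description of these lists; see \cite{Survey} for a survey. Write $s_k(\sigma):=\sum_i\lambda_i^k$. Every realisable list is self-conjugate and satisfies
\begin{equation}\label{eq:JLL}
	s_1(\sigma)\geq0\qquad\text{and}\qquad s_1(\sigma)^2\leq ns_2(\sigma),
\end{equation}
the second inequality being one of the JLL conditions \cite{Johnson, LoewyLondon}. For an important class of lists, nothing more is needed:

\begin{theorem}{\bf\cite{LS}}\label{thm:LS}
	A self-conjugate list $\sigma:=(\rho,\lambda_2,\ldots,\lambda_n)$ with $\rho\geq0$ and $\re\lambda_j\leq0$ for $j\geq2$ is realisable if and only if \eqref{eq:JLL} holds.
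\end{theorem}

Several constructions in the NIEP, such as those of \cite{Perfect, Smigoc}, take as input a realising matrix with known diagonal elements. For the lists above, Ellard and \v{S}migoc found all possible diagonals:

\begin{theorem}{\bf\cite{ES}}\label{thm:ES}
	Let $\sigma$ be as in Theorem \ref{thm:LS} and let $\Delta:=(a_1,\ldots,a_n)$, where $a_1\geq\cdots\geq a_n\geq0$. A nonnegative matrix with spectrum $\sigma$ and diagonal elements $\Delta$ exists if and only if $s_1(\Delta)=s_1(\sigma)$ and $s_2(\Delta)\leq s_2(\sigma)$.
\end{theorem}

By adding a scalar matrix, one extends Theorem \ref{thm:LS} to $\re\lambda_j\leq s_1(\sigma)/n$ and Theorem \ref{thm:ES} to $\re\lambda_j\leq a_n$. Julio and Soto \cite{JulioSoto} later showed that the trace condition alone suffices in the smaller region $|\im\lambda_j|\leq-\sqrt3\re\lambda_j$. For real lists $\lambda_1\geq\cdots\geq\lambda_n$, there are also two classical sufficient conditions. Perfect \cite{Perfect} requires equal traces and $\lambda_j\leq a_j$ for $j\geq2$. Fiedler \cite{Fiedler} requires that $\sigma$ majorise $\Delta$ and that $\lambda_j\leq a_{j-1}$ for $2\leq j\leq n-1$, and he obtains a symmetric matrix.

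In this paper, we give necessary and sufficient conditions for a class of pairs $(\sigma,\Delta)$ which contains all of the above. The conditions are those of Theorem \ref{thm:ES}, together with
\[
	2\bigl(s_3(\sigma)-s_3(\Delta)\bigr)\geq3(a_{n-1}+a_n)\bigl(s_2(\sigma)-s_2(\Delta)\bigr).
\]
They apply, for instance, whenever $\re\lambda_j\leq(a_{n-2}+a_{n-1})/2$ for all $j\geq2$. We also show that Theorem \ref{thm:ES} holds, without the extra inequality, for $\re\lambda_j\leq\min\{a_{n-1},s_1(\Delta)/n\}$. Finally, we solve the NIEP for all lists with
\begin{equation}\label{eq:t}
	\re\lambda_j\leq t(\sigma):=\min\left\{\frac{s_1(\sigma)}{n}+\frac1n\sqrt{\frac{ns_2(\sigma)-s_1(\sigma)^2}{n-1}},\ \frac{s_1(\sigma)}{n-2}\right\}
\end{equation}
for $j\geq2$. Note that $t(\sigma)>s_1(\sigma)/n$ as soon as both inequalities in \eqref{eq:JLL} are strict.

\section{Statement of main result}

Throughout, $n\geq3$ and $\sigma:=(\lambda_1,\ldots,\lambda_n)$ is a self-conjugate list in which $\lambda_1=\rho$ is real. Also, $\Delta:=(a_1,\ldots,a_n)$ with $a_1\geq\cdots\geq a_n\geq0$. We put
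\[
	f(x):=\prod_{j=1}^n(x-\lambda_j),\qquad\delta_k:=s_k(\sigma)-s_k(\Delta).
\]
Our hypothesis involves the sectors
\[
	K(a):=\{z\in\mathbb{C}:|\im z|\leq\sqrt3\,(a-\re z)\},
\]
with vertices at the numbers
\[
	\hat a_j:=a_{\min\{j,\,n-2\}}\qquad(j=1,2,\ldots).
\]
It also involves a half-plane. Let $\psi(x):=(x-a_{n-2})(x-a_{n-1})(x-a_n)$, and call a real number $\tau$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
	\tau\leq a_{n-2}\qquad\text{and}\qquad2\psi'(\tau)\leq|\delta_2|.
\end{equation}
Since $\psi'\leq0$ at $a_{n-1}$ and at $(a_{n-2}+a_{n-1})/2$, both of these numbers are always admissible. So is the larger zero of $\psi'$. The number $a_{n-2}$ itself is admissible when $|\delta_2|\geq2(a_{n-2}-a_{n-1})(a_{n-2}-a_n)$.

\begin{theorem}\label{thm:main}
	Let $\tau$ be admissible, and suppose that each $j\in\{2,\ldots,n\}$ satisfies
	\begin{equation}\label{eq:H}
		\re\lambda_j\leq\tau\qquad\text{or}\qquad\lambda_j\in K(\hat a_j).
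	\end{equation}
	Then a nonnegative matrix with spectrum $\sigma$ and diagonal elements $\Delta$ exists if and only if
	\begin{align}
		s_1(\Delta)&=s_1(\sigma),\label{eq:C1}\\
		s_2(\Delta)&\leq s_2(\sigma),\label{eq:C2}\\
		3(a_{n-1}+a_n)\bigl(s_2(\sigma)-s_2(\Delta)\bigr)&\leq2\bigl(s_3(\sigma)-s_3(\Delta)\bigr).\label{eq:C3}
	\end{align}
	When these conditions hold, the matrix may be taken to be
	\begin{equation}\label{eq:A}
		A:=\left[\begin{array}{ccccc}
			a_1&1&&&\\
			&a_2&1&&\\
			&&\ddots&\ddots&\\
			&&&a_{n-1}&1\\
			b_n&b_{n-1}&\cdots&b_2&a_n
		\end{array}\right].
	\end{equation}
\end{theorem}

Leading real eigenvalues may be moved further to the right, provided they satisfy inequalities of Fiedler's type:

\begin{theorem}\label{thm:Fiedler}
	Let $2\leq m\leq n-2$. Suppose $\lambda_1,\ldots,\lambda_m$ are real, with
	\[
		\lambda_j\leq a_{j-1}\quad(2\leq j\leq m),\qquad\sum_{i=1}^j\lambda_i\geq\sum_{i=1}^ja_i\quad(1\leq j\leq m).
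	\]
	Then Theorem \ref{thm:main} remains true when \eqref{eq:H} is assumed only for $j>m$.
\end{theorem}

In a smaller half-plane, the cubic inequality is not needed. The next result contains Theorem \ref{thm:ES} for $n\geq3$, and neither term in its minimum can be increased in general (Examples \ref{ex:small} and \ref{ex:mean}).

\begin{theorem}\label{thm:two}
	Suppose $\re\lambda_j\leq\min\{a_{n-1},s_1(\Delta)/n\}$ for $j=2,\ldots,n$. Then a nonnegative matrix with spectrum $\sigma$ and diagonal elements $\Delta$ exists if and only if \eqref{eq:C1} and \eqref{eq:C2} hold, and it may be taken of the form \eqref{eq:A}.
\end{theorem}

The form \eqref{eq:A} is the one used in \cite{ES}. We recall its characteristic polynomial, which is found by expanding along the last row:

\begin{lemma}{\bf\cite{ES}}
	The matrix \eqref{eq:A} has spectrum $\sigma$ if and only if
	\begin{equation}\label{eq:charpol}
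		f(x)=\prod_{i=1}^n(x-a_i)-\sum_{j=2}^nb_j\prod_{i=1}^{n-j}(x-a_i).
	\end{equation}
\end{lemma}

If \eqref{eq:C1} holds, then \eqref{eq:charpol} determines real numbers $b_2,\ldots,b_n$ uniquely, and from now on the $b_j$ denote these numbers. They do not change when the same real number is added to every entry of $\sigma$ and $\Delta$. We use such translations freely, and allow the translated $a_i$ to be negative.

Divide \eqref{eq:charpol} by $\prod_i(x-a_i)$ and expand at infinity. The left-hand side becomes $\exp\bigl(-\sum_{k\geq2}\delta_kx^{-k}/k\bigr)$, and the coefficients of $x^{-2}$ and $x^{-3}$ give
\begin{equation}\label{eq:b2b3}
	b_2=\frac{\delta_2}{2},\qquad b_3=\frac{\delta_3}{3}-(a_{n-1}+a_n)\frac{\delta_2}{2}.
\end{equation}
Thus \eqref{eq:C2} and \eqref{eq:C3} say that $b_2\geq0$ and $b_3\geq0$. Their necessity requires no hypothesis on $\sigma$:

\begin{observation}\label{obs:nec}
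	Let $D:=\operatorname{diag}(a_1,\ldots,a_n)$ and let $E=(e_{ij})$ be nonnegative with zero diagonal. If $D+E$ has spectrum $\sigma$, then \eqref{eq:C1} holds, $b_2=\sum_{i<j}e_{ij}e_{ji}\geq0$ and
	\begin{equation}\label{eq:b3cycles}
		b_3=\sum_{i<j}(a_i+a_j-a_{n-1}-a_n)e_{ij}e_{ji}+\tfrac13\tr E^3\geq0.
	\end{equation}
\end{observation}

Indeed, $\delta_1=0$, $\delta_2=\tr E^2$ and $\delta_3=3\tr(DE^2)+\tr E^3$, so this follows from \eqref{eq:b2b3}. Counts of short cycles of this kind are familiar in the NIEP; see \cite{TAAMP} and, for $n=4$, \cite[Section 4.2]{VG}. The content of Theorem \ref{thm:main} is that $b_2,b_3\geq0$ forces all the remaining $b_j$ to be nonnegative.

\section{Small $n$}

For $n=3$, the matrix \eqref{eq:A} involves only $b_2$ and $b_3$. Hence \eqref{eq:C1}--\eqref{eq:C3} are necessary and sufficient for every self-conjugate list. Equivalent criteria appear in \cite{ES, HwangKim} and, for real lists, in \cite{Perfect}.

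From $n=4$ onwards, a hypothesis such as \eqref{eq:H} is unavoidable.

\begin{example}\label{ex:small}
	Let $n\geq4$ and $0<\varepsilon<1/2$, and take
	\[
		\Delta:=(1,0,\ldots,0),\qquad\sigma:=(1-\eta,\,2\varepsilon,\,-\varepsilon,\,\eta-\varepsilon,\,0,\ldots,0).
	\]
	At $\eta=0$ we have $\delta_2=6\varepsilon^2$ and $\delta_3=6\varepsilon^3$, so \eqref{eq:C1}--\eqref{eq:C3} hold for small $\eta>0$. But then every entry of $\sigma$ has modulus less than $a_1$, whereas the spectral radius of a nonnegative matrix is at least each diagonal element. So no realisation with diagonal $\Delta$ exists.

	Here $a_2=\cdots=a_n=0$. Only $\lambda_2$ violates \eqref{eq:H} with $\tau=0$, and it does so by an arbitrarily small amount. The same example shows that $a_{n-1}$ cannot be increased in Theorem \ref{thm:two}.
\end{example}

\section{Computing the $b_i$}

We express the $b_i$ as divided differences. For a polynomial $\varphi$ and real nodes $u_1,\ldots,u_k$, not necessarily distinct, the divided difference $\varphi[u_1,\ldots,u_k]$ is the coefficient of $x^{-1}$ in the expansion at infinity of $\varphi/N_k$, where
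\[
	N_k(x):=\prod_{i=1}^k(x-u_i),\qquad N_0:=1.
\]
For any $w$, it is also the coefficient of $(x-w)^{-1}$ in the expansion in powers of $x-w$. It is zero for $k=0$, and $\varphi[w,w]=\varphi'(w)$. Given an infinite sequence of nodes, Newton's interpolation formula reads
\begin{equation}\label{eq:Newton}
	\varphi=\sum_{k\geq1}\varphi[u_1,\ldots,u_k]\,N_{k-1}.
\end{equation}
Comparison with \eqref{eq:charpol} yields
\begin{equation}\label{eq:bj}
	b_j=-f[a_1,\ldots,a_{n-j+1}]\qquad(j=2,\ldots,n).
\end{equation}
We need four standard properties.

\begin{observation}\label{obs:dd}\
	\begin{enumerate}
		\item[\textup{(i)}] $\bigl((x-\lambda)\varphi\bigr)[u_1,\ldots,u_k]=\varphi[u_1,\ldots,u_{k-1}]+(u_k-\lambda)\varphi[u_1,\ldots,u_k]$.
		\item[\textup{(ii)}] $(N_{i-1}\varphi)[u_1,\ldots,u_k]$ equals $\varphi[u_i,\ldots,u_k]$ if $i\leq k$, and $0$ if $i>k$.
		\item[\textup{(iii)}] With $w(s):=su_{k+1}+(1-s)u_{k+2}$,
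		\[
			\varphi[u_1,\ldots,u_{k+2}]=\int_0^1\varphi[u_1,\ldots,u_k,w(s),w(s)]\,ds.
		\]
		\item[\textup{(iv)}] If $P$ is a monic real polynomial whose zeros have real parts at most $\tau$, and if $u_1,\ldots,u_k\geq\tau$, then $P[u_1,\ldots,u_k]\geq0$.
	\end{enumerate}
\end{observation}

Items (i) and (ii) are immediate from the definition. Item (iii) follows from $(x-u_{k+1})^{-1}(x-u_{k+2})^{-1}=\int_0^1(x-w(s))^{-2}\,ds$. For (iv), both $P$ and $1/N_k$ have nonnegative coefficients when expanded in powers of $x-\tau$.

Now fix nodes $u_1\geq u_2\geq\cdots$. Let $Q$ be a monic real polynomial of degree $p\geq1$ and put $y_k:=Q[u_1,\ldots,u_k]$, with $y_k:=0$ for $k\leq0$. Thus $y_{p+1}=1$ and $y_k=0$ for $k>p+1$. We say that $Q$ \emph{crosses once}, with \emph{index} $\nu\in\{1,\ldots,p+1\}$, if
\[
	y_k\leq0\quad(k<\nu)\qquad\text{and}\qquad y_k>0\quad(\nu\leq k\leq p+1).
\]
Every monic real polynomial of degree one crosses once. The next lemma is a variation diminishing property in the sense of \cite{Karlin}, and it accounts for the sectors in \eqref{eq:H}.

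\begin{lemma}\label{lem:sector}
	Suppose $Q$ has degree $p$ and crosses once.
	\begin{enumerate}
		\item[\textup{(i)}] If $\lambda\leq u_{p+1}$ is real, then $(x-\lambda)Q$ crosses once.
		\item[\textup{(ii)}] If $\lambda\in K(u_{p+2})$ is not real, then $(x-\lambda)(x-\overline\lambda)Q$ crosses once.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Let $\nu$ be the index of $Q$, and let $y_k'$ denote the divided differences of the product.

	(i) We have $y_k'=y_{k-1}+(u_k-\lambda)y_k$, and $u_k\geq\lambda$ for $k\leq p+1$. Hence $y_k'\leq0$ for $k<\nu$ and $y_k'>0$ for $\nu<k\leq p+2$. The product crosses once, whatever the sign of $y_\nu'$.

	(ii) Write $\lambda=\alpha+i\beta$ and $\xi_k:=u_k-\alpha$, so that $\xi_k\geq|\beta|/\sqrt3>0$ for $k\leq p+2$. Two applications of Observation \ref{obs:dd}(i) give
	\[
		y_k'=y_{k-2}+(\xi_{k-1}+\xi_k)y_{k-1}+(\xi_k^2+\beta^2)y_k,
	\]
	where the middle term is absent for $k=1$. Hence $y_k'\leq0$ for $k<\nu$ and $y_k'>0$ for $\nu+2\leq k\leq p+3$. It remains to check that $y_\nu'>0$ implies $y_{\nu+1}'>0$. If $\nu=1$, both are positive. If $\nu\geq2$, then $y_{\nu-2}\leq0\leq y_{\nu+1}$ gives
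	\begin{align*}
		(\xi_{\nu-1}+\xi_\nu)y_{\nu+1}'-y_\nu'&\geq\bigl((\xi_{\nu-1}+\xi_\nu)(\xi_\nu+\xi_{\nu+1})-\xi_\nu^2-\beta^2\bigr)y_\nu\\
		&=(\xi_{\nu-1}\xi_\nu+\xi_{\nu-1}\xi_{\nu+1}+\xi_\nu\xi_{\nu+1}-\beta^2)y_\nu\geq0,
	\end{align*}
	because $\nu+1\leq p+2$. This proves the implication.
\end{proof}

\section{Proof of main result}

To treat the eigenvalues outside the sectors, we use one inequality from the literature. It is a case of the Newton-like inequalities of \cite{ESNewton}, in the form quoted in \cite[Theorem 5.2]{ES}. It also expresses the nonnegativity of a $2\times2$ minor of the Hurwitz matrix \cite{Asner}.

\begin{theorem}{\bf\cite{Asner, ESNewton}}\label{thm:Hurwitz}
	If the zeros of the real polynomial $z^d+c_1z^{d-1}+\cdots+c_d$ have negative real parts and $c_0:=1$, then $c_jc_{j+1}\geq c_{j-1}c_{j+2}$ for $1\leq j\leq d-2$.
\end{theorem}

\begin{lemma}\label{lem:theta}
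	Let $\sum_jc_jz^{d-j}$ be a monic real polynomial of degree $d$ whose zeros have nonpositive real parts, where $c_j:=0$ for $j<0$ and $j>d$. For each $J\in\{0,\ldots,d\}$, there is a $\theta\geq0$ such that
	\[
		c_{j+2}\geq\theta c_j\quad(j<J),\qquad c_{j+2}\leq\theta c_j\quad(j\geq J).
	\]
\end{lemma}
\begin{proof}
	If the zeros have negative real parts, then $c_0,\ldots,c_d>0$, and $c_{j+2}/c_j$ is nonincreasing on $0\leq j\leq d$ by Theorem \ref{thm:Hurwitz}. We may then take $\theta:=c_{J+2}/c_J$, which lies in $[0,c_2]$. In general, replace $z$ by $z+\varepsilon$ and let $\varepsilon\downarrow0$ along a sequence for which $\theta$ converges.
\end{proof}

Ellard and \v{S}migoc \cite{ESHB} proved that, for a real polynomial with one real zero and all other zeros in the left half-plane, nonpositivity passes from each coefficient to the coefficient two places later. The following lemma is an analogue for unequal nodes, with the linear factor replaced by a polynomial that crosses once.

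\begin{lemma}\label{lem:key}
	Let $Q$ have degree $p$ and cross once, with index $\nu$. Let $P$ be a monic real polynomial of degree $d\geq2$ whose zeros have real parts at most $\tau$. Suppose $1\leq k\leq p+d-1$ and $u_k\geq\tau$, and put $Q_k:=\sum_{i=1}^ky_iN_{i-1}$. If $(QP)[u_1,\ldots,u_k]>0$, then $\nu\leq k$ and
	\[
		(Q_kP)[u_1,\ldots,u_k,w,w]>0\qquad\text{for all }w\in[\tau,u_k].
	\]
\end{lemma}
\begin{proof}
	By \eqref{eq:Newton} and Observation \ref{obs:dd}(ii),
	\[
		U:=(QP)[u_1,\ldots,u_k]=(Q_kP)[u_1,\ldots,u_k]=\sum_{i=1}^ky_iP[u_i,\ldots,u_k].
	\]
	Since $U>0$, Observation \ref{obs:dd}(iv) shows that $y_i>0$ for some $i\leq k$. Hence $\nu\leq k$.

	Fix $w\in[\tau,u_k]$ and put $z:=x-w$. We first find the sign pattern of $Y:=Q_k/N_k=\sum_lY_lz^{-l}$. We have $Y=Y^{(k)}$, where
	\[
		Y^{(0)}:=0,\qquad Y^{(i)}:=\frac{y_i+Y^{(i-1)}}{z-(u_i-w)}\qquad(i=1,\ldots,k).
	\]
	Call a series in $z^{-1}$ \emph{good} if its first nonzero coefficient is positive and, from there on, no positive coefficient comes after a nonpositive one. Dividing $\sum_lW_lz^{-l}$ by $z-h$, where $h\geq0$, gives a series $\sum_lZ_lz^{-l}$ with $Z_{l+1}=hZ_l+W_l$. This operation preserves nonpositivity of all coefficients. It also preserves goodness: $Z_{l+1}$ is positive while $W_l$ is in its initial positive run, and after that run $Z_l\leq0$ implies $Z_{l+1}\leq0$.

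	It follows that $Y^{(\nu-1)}$ has nonpositive coefficients. For $\nu\leq i\leq\min\{k,p+1\}$ we have $y_i>0$, so by induction $Y^{(i)}$ is good with leading power $z^{-1}$. For $i>p+1$ we have $y_i=0$, and each step lowers the leading power by one. Thus $Y$ is good with leading power $z^{-l_0}$, where
	\[
		l_0=\max\{1,k-p\}\leq d-1.
	\]

	Write $P=\sum_jc_jz^{d-j}$. As $w\geq\tau$, the $c_j$ are nonnegative and Lemma \ref{lem:theta} applies to them. The numbers $U$ and $V:=(Q_kP)[u_1,\ldots,u_k,w,w]$ are the coefficients of $z^{-1}$ and $z$ in $PY$, that is,
	\[
		U=\sum_{j\in\mathbb Z}c_{j+2}Y_{d-1-j},\qquad V=\sum_{j\in\mathbb Z}c_jY_{d-1-j}.
	\]
	If $Y_{d-1}>0$, then $Y_l\geq0$ for all $l\leq d-1$, and so $V\geq Y_{d-1}>0$. Otherwise, let $l_1<d-1$ be the last index with $Y_{l_1}>0$ and put $J:=d-1-l_1$. Then $Y_{d-1-j}\leq0$ for $j<J$ and $Y_{d-1-j}\geq0$ for $j\geq J$. With $\theta$ as in Lemma \ref{lem:theta},
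	\[
		U-\theta V=\sum_{j\in\mathbb Z}(c_{j+2}-\theta c_j)Y_{d-1-j}\leq0.
	\]
	Since $U>0$ and $\theta\geq0$, we again have $V>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:Fiedler}]
	We treat both theorems together, taking $m:=1$ for Theorem \ref{thm:main}. Necessity is Observation \ref{obs:nec}. So assume \eqref{eq:C1}--\eqref{eq:C3} and put $F_k:=f[a_1,\ldots,a_k]$. By \eqref{eq:b2b3} and \eqref{eq:bj}, we have $b_2\geq0$ and $F_{n-2}\leq0$, and we must show that $F_k\leq0$ for $1\leq k\leq n-3$. We may assume $n\geq4$. We use the nodes $u_i:=\hat a_i$, which agree with the $a_i$ for $i\leq n-2$.

	\emph{Step 1: a factorisation of $f$.} Let $P$ be the product of the factors $x-\lambda_j$ over those $j>m$ with $\re\lambda_j\leq\tau$ and $\lambda_j\notin K(a_{n-2})$. Since $\tau\leq a_{n-2}$, none of these $\lambda_j$ is real. They occur in conjugate pairs, so $P$ is real and has even degree $d$. Let $Q:=f/P$ and $p:=n-d$. We claim that $Q$ crosses once.

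	The polynomial $\prod_{i\leq m}(x-\lambda_i)$ crosses once. This is clear for $m=1$. For $m\geq2$, we show by induction on $j\leq m$ that the first $j$ divided differences of $\prod_{i\leq j}(x-\lambda_i)$ are nonpositive. The $j$th equals $\sum_{i\leq j}(a_i-\lambda_i)\leq0$. The earlier ones are nonpositive by Observation \ref{obs:dd}(i), the inductive hypothesis and $\lambda_j\leq a_{j-1}$.

	Every remaining zero $\lambda_j$ of $Q$ lies in $K(\hat a_j)$, either by \eqref{eq:H} or because $K(a_{n-2})\subseteq K(\hat a_j)$. Put $v(z):=\re z+|\im z|/\sqrt3$, so that $z\in K(a)$ means $v(z)\leq a$. List these zeros as $\mu_{m+1},\ldots,\mu_p$, with $v$ nonincreasing and conjugate pairs adjacent. Among $\mu_{m+1},\ldots,\mu_i$ there is one whose original index $j$ is at least $i$. Therefore $v(\mu_i)\leq v(\lambda_j)\leq\hat a_j\leq\hat a_i$, and so $\mu_i\in K(\hat a_i)$. The claim now follows by repeated use of Lemma \ref{lem:sector}.

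	If $d=0$, then $f$ crosses once, and $F_{n-2}\leq0$ gives $F_k\leq0$ for all $k\leq n-2$. From now on, let $d\geq2$, and let $y_i$, $\nu$ and $Q_k$ be as in Lemma \ref{lem:key}.

	\emph{Step 2: $F_{n-3}\leq0$.} By \eqref{eq:charpol}, $f$ is the sum of $N_{n-3}(x)\bigl(\psi(x)-b_2(x-a_{n-2})-b_3\bigr)$ and a polynomial of degree less than $n-3$. Since $\tau$ is admissible and $|\delta_2|=2b_2$,
	\begin{equation}\label{eq:tautau}
		f[a_1,\ldots,a_{n-3},\tau,\tau]=\psi'(\tau)-b_2\leq0.
	\end{equation}
	Suppose $F_{n-3}>0$. By Lemma \ref{lem:key}, $\nu\leq n-3$ and
	\[
		(Q_{n-3}P)[a_1,\ldots,a_{n-3},\tau,\tau]>0.
	\]
	If $d\geq4$, then $Q_{n-3}=Q$, and this contradicts \eqref{eq:tautau}. If $d=2$, then
	\[
		Q=Q_{n-3}+N_{n-3}R,\qquad R(x):=y_{n-2}+x-a_{n-2},\qquad y_{n-2}>0,
	\]
	so the same contradiction is reached once we know that $(RP)'(\tau)\geq0$. Write $P=(x-\alpha)^2+\beta^2$, $\xi:=\tau-\alpha$ and $\eta:=a_{n-2}-\alpha$. Then $0\leq\xi\leq\eta$, and $\beta^2>3\eta^2$ because the zeros of $P$ lie outside $K(a_{n-2})$. Hence
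	\[
		(RP)'(\tau)=\xi^2+\beta^2+2\xi(y_{n-2}+\xi-\eta)\geq3\xi^2-2\xi\eta+3\eta^2\geq0,
	\]
	as required.

	\emph{Step 3: if $1\leq k\leq n-4$ and $F_k>0$, then $F_{k+2}>0$.} By \eqref{eq:Newton} and Observation \ref{obs:dd}(ii),
	\[
		F_{k+2}=(Q_kP)[a_1,\ldots,a_{k+2}]+y_{k+1}P[a_{k+1},a_{k+2}]+y_{k+2}P(a_{k+2}).
	\]
	The interval $[a_{k+2},a_{k+1}]$ is contained in $[\tau,a_k]$. So the first term is positive, by Lemma \ref{lem:key} and Observation \ref{obs:dd}(iii). The same lemma gives $\nu\leq k$, whence $y_{k+1},y_{k+2}\geq0$. The other two terms are therefore nonnegative, by Observation \ref{obs:dd}(iv).

	Since $F_{n-2}\leq0$ and $F_{n-3}\leq0$, Step 3 and downward induction give $F_k\leq0$ for all $k\leq n-2$. Thus the matrix \eqref{eq:A} is nonnegative.
\end{proof}

\begin{remark}
	Suppose $\lambda_j\in K(a_j)$ for every $j\geq2$. With the nodes $a_1,\ldots,a_n,a_n,\ldots$, the argument of Step 1 shows that $f$ itself crosses once. Under \eqref{eq:C1} we have $f[a_1,\ldots,a_n]=0$, and so every $b_j$ is nonnegative. In this case, the trace condition alone is sufficient. This includes the existence results of Perfect and of Julio and Soto quoted in the introduction.
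\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:two}]
	Since $a_{n-1}$ is admissible, it is enough to deduce $b_3\geq0$ from \eqref{eq:C1} and \eqref{eq:C2}. Translate so that $\min\{a_{n-1},s_1(\Delta)/n\}=0$, and put
	\[
		w:=-a_n,\qquad S:=a_1+\cdots+a_{n-1},\qquad M:=-(\lambda_2+\cdots+\lambda_n).
	\]
	Then $a_1,\ldots,a_{n-1},M\geq0$, $S\geq w\geq0$ and $\rho=M+S-w\geq0$. Either $a_{n-1}=0$ or $S=w$, and in both cases $a_{n-1}+a_n\leq0$. By \eqref{eq:b2b3}, it suffices to prove $\delta_3\geq0$.

	If $\re\mu\geq0$, then $\re(\mu^2)\leq(\re\mu)^2$ and $\re(\mu^3)\leq(\re\mu)^3$. Applying this to the numbers $-\lambda_j$, we obtain
	\[
		0\leq\delta_2\leq\rho^2+M^2-w^2-\sum_{i<n}a_i^2,\qquad\delta_3\geq\rho^3-M^3+w^3-\sum_{i<n}a_i^3.
	\]
	If $M\geq w$, then
	\[
		\delta_3\geq(M+S-w)^3-M^3+w^3-S^3=3(M+S)(M-w)(S-w)\geq0.
	\]
	If $M<w$, then $\sum_{i<n}a_i^2\leq\rho^2$. Hence $\sum_{i<n}a_i^3\leq\rho^3$ and $\delta_3\geq w^3-M^3>0$.
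\end{proof}

We now return to the NIEP, where the diagonal is not prescribed. The condition in the next corollary is a form of the bound of Torre-Mayo et al.\ \cite[Theorem 3]{TAAMP} on the coefficient of $x^{n-3}$, so its necessity is known; we include a short proof. For $n=4$, the diagonal chosen below is the one used by Verbeken and Ginis \cite[Section 4.2]{VG}. What is new is sufficiency for every $n$.

\begin{corollary}\label{cor:NIEP}
	Suppose $\sigma$ satisfies \eqref{eq:JLL}, let $t:=t(\sigma)$ be given by \eqref{eq:t}, and suppose $\re\lambda_j\leq t$ for $j=2,\ldots,n$. Then $\sigma$ is realisable if and only if $f^{(n-3)}(t)\leq0$.
\end{corollary}
\begin{proof}
	Write $s:=s_1(\sigma)$. Expanding $f$ about $s/n$, we find that
	\[
		\frac{f^{(n-2)}(x)}{(n-2)!}=\binom n2\Bigl(x-\frac sn\Bigr)^2-\frac{ns_2(\sigma)-s^2}{2n}.
	\]
	The larger zero of this quadratic is the first term of the minimum in \eqref{eq:t}. Hence $f^{(n-2)}(t)\leq0$, and the least value of $f^{(n-3)}$ on $I:=[s/n,\,s/(n-2)]$ is attained at $t$.

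	Suppose $\sigma$ is realised by a matrix with diagonal elements $\Delta$, and let $\bar a$ be the mean of $a_1,\ldots,a_{n-2}$. Then $\bar a\in I$, so it suffices to show that $f^{(n-3)}(\bar a)\leq0$. Translate so that $\bar a=0$, and write $f=x^n+k_1x^{n-1}+\cdots+k_n$. Since $a_1+\cdots+a_{n-2}=0$, we have
	\[
		-b_3=f[a_1,\ldots,a_{n-2}]=k_3+\sum_{i=1}^{n-2}a_i^2\Bigl(\frac{a_i}{3}+\frac{k_1}{2}\Bigr).
	\]
	Here $k_1=-(a_{n-1}+a_n)\geq-2a_{n-2}$ and $a_{n-2}\leq0$. Each bracket is therefore at least $-2a_{n-2}/3\geq0$. By Observation \ref{obs:nec}, $k_3\leq-b_3\leq0$, as required.

	Conversely, suppose $f^{(n-3)}(t)\leq0$. Put $u:=(s-(n-2)t)/2$, which lies in $[0,t]$, and take $\Delta:=(t,\ldots,t,u,u)$. Then \eqref{eq:C1} holds, and \eqref{eq:charpol} gives
	\[
		b_3=-\frac{f^{(n-3)}(t)}{(n-3)!}\geq0,\qquad b_2=\psi'(t)-\frac{f^{(n-2)}(t)}{(n-2)!}\geq\psi'(t)=(t-u)^2\geq0.
	\]
	Thus $\tau:=t$ is admissible, \eqref{eq:C2} and \eqref{eq:C3} hold, and Theorem \ref{thm:main} applies.
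\end{proof}

The next two examples lie outside the scope of Theorems \ref{thm:LS} and \ref{thm:ES}, even after translation.

\begin{example}
	Let $\sigma:=(6,1+i\beta,1-i\beta,0,-5)$, with $\beta$ real. If $\beta^2\leq29$, then \eqref{eq:JLL} holds, $t(\sigma)=1$ and $f''(1)=4\beta^2-60$. If $\beta^2>29$, then $s_3(\sigma)=93-6\beta^2<0$. Hence $\sigma$ is realisable precisely when $\beta^2\leq15$.
\end{example}

\begin{example}
	Let $\sigma:=(10,3,2+6i,2-6i,-5)$ and $\Delta:=(5,4,2,1,0)$. Then $b_2=12$, $b_3=84$ and $\psi'(2)=2$, so $\tau:=2$ is admissible. Also $3\in K(a_2)$. Theorem \ref{thm:main} applies, and \eqref{eq:bj} produces the realising matrix
	\[
		\left[\begin{array}{ccccc}
			5&1&0&0&0\\
			0&4&1&0&0\\
			0&0&2&1&0\\
			0&0&0&1&1\\
			4500&2340&84&12&0
		\end{array}\right].
	\]
\end{example}

We do not claim that the region in \eqref{eq:H} is maximal for every $\Delta$. However, Example \ref{ex:small} and the two examples below show that our hypotheses cannot be relaxed in the obvious ways.

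\begin{example}\label{ex:mean}
	Let $n\geq4$, let $\Delta$ be arbitrary and let $\tau>s_1(\Delta)/n$. Translate so that $\tau=0$, put $\eta:=-s_1(\Delta)>0$, and consider
	\[
		\sigma:=(\gamma-\eta,\,-\gamma,\,i\beta,\,-i\beta,\,0,\ldots,0).
	\]
	Then \eqref{eq:C1} holds. For large $\gamma$, we may choose a real $\beta$ with $\delta_2=0$, while $\delta_3=(\gamma-\eta)^3-\gamma^3-s_3(\Delta)<0$. So \eqref{eq:C2} holds and \eqref{eq:C3} fails.

	Consequently, for every $\Delta$ with $n\geq4$ and $a_{n-1}\geq s_1(\Delta)/n$, Theorem \ref{thm:two} gives the largest half-plane $\re z\leq\tau$ in which \eqref{eq:C1} and \eqref{eq:C2} are sufficient. When $a_{n-1}>s_1(\Delta)/n$, the example also shows that \eqref{eq:C3} cannot be omitted from Theorem \ref{thm:main}.
\end{example}

\begin{example}
	Let $n\geq5$, $\alpha\geq0$ and $\beta>\sqrt3\,\alpha$, and put $\kappa:=\beta^2-3\alpha^2>0$. For small $\varepsilon>0$, write
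	\[
		g(x):=\bigl((x+\varepsilon\alpha)^2+\varepsilon^2\beta^2\bigr)(x+1)^2=x^4+c_1x^3+c_2x^2+c_3x+c_4,
	\]
	and define
	\[
		\rho:=\frac{c_3}{c_2}=2\varepsilon\alpha+2\varepsilon^2\kappa+O(\varepsilon^3),\qquad w:=\frac{c_1-\rho}{2}=1-\varepsilon^2\kappa+O(\varepsilon^3).
	\]
	Let $\sigma$ be the list of zeros of $f:=x^{n-5}(x-\rho)g$ and let $\Delta:=(0,\ldots,0,-w,-w)$. Translation by $w$ makes this diagonal nonnegative. Condition \eqref{eq:C1} holds, and comparing coefficients in \eqref{eq:charpol} gives
	\[
		b_2=w^2-c_2+\rho c_1=\varepsilon^2\kappa+O(\varepsilon^3),\qquad b_3=\rho c_2-c_3=0.
	\]
	So \eqref{eq:C2} and \eqref{eq:C3} hold for small $\varepsilon$. The coefficient of $x^{n-4}$ in $f$ is $c_4-\rho c_3=\varepsilon^2\kappa+O(\varepsilon^3)$, which is positive.

	Suppose some $D+E$ as in Observation \ref{obs:nec} had spectrum $\sigma$. Since $b_3=0$, identity \eqref{eq:b3cycles} shows that the digraph of $E$ has no $3$-cycle, and no $2$-cycle except possibly on $\{n-1,n\}$. Expand $\det(xI-D-E)$ over permutations. The identity contributes $x^{n-2}(x+w)^2$, and the possible $2$-cycle contributes a multiple of $x^{n-2}$. Only $4$-cycles can then contribute to the coefficient of $x^{n-4}$, and their contributions are nonpositive. This is a contradiction.

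	Apart from $\rho$, the entries of $\sigma$ are the zeros, which lie in $K(a_{n-2})$, the double eigenvalue $-1<a_{n-1}$, and the pair $\varepsilon(-\alpha\pm i\beta)$. Taking $\beta/\alpha$ close to $\sqrt3$ shows that the constant $\sqrt3$ in the definition of $K(a)$ cannot be increased. Taking $\alpha=0$ shows that the second inequality in \eqref{eq:admissible} cannot be dropped.
\end{example}

\end{document}
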